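\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\Oh}{\mathcal{O}}
\renewcommand{\d}{\mathsf{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\renewcommand{\L}{\mathcal{L}}

\title{Constant-Time Distance Oracles for Transmission Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Transmission graphs are the standard directed model of wireless networks: every point has its own range, and it sends an arc to each point within that range. Peleg and Roditty [STACS'10] asked whether these graphs have efficient distance oracles. For Euclidean arc lengths, the first oracle with truly subquadratic space and sublinear query time was obtained only very recently [arXiv:2612.07063]. That work left open whether truly subquadratic space can be combined with \emph{constant} query time, for any constant stretch.

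We show that it can, even for stretch $1+\epsilon$. Every Euclidean-weighted transmission graph on $n$ points of polynomial aspect ratio has a $(1+\epsilon)$-approximate distance oracle with $\Oh(\epsilon^{-7/6}n^{1.92})$ space and $\Oh(1)$ worst-case query time, independent of $\epsilon$. The proof parallels an idea that Bandyapadhyay, Fomin, and Inamdar developed for coresets in unit-disk graphs: control the local part of a path by Euclidean packing, and use planarity only where the error of a local detour is negligible. The main obstacle is that two crossing directed paths may be connected in only one direction. We show that this weak form of planarity still leaves few distinct rounded distance tuples.
\end{abstract}

\section{Introduction}

A distance oracle is a data structure that reports the distance between two given vertices of a graph. A table of all distances answers in constant time but needs quadratic space. For general directed graphs, $\Omega(n^2)$ bits are necessary even to decide reachability. Smaller oracles must therefore exploit structure. In this work, the structure comes from geometry.

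\medskip\noindent\textbf{Transmission graphs.} Let $P$ be a set of $n$ points in the plane, where each $p\in P$ has a radius $r_p\ge0$. The \emph{transmission graph} $G$ has an arc $p\to q$ whenever $p\neq q$ and $|pq|\le r_p$. The weight of this arc is the Euclidean distance $|pq|$. We write $\d(u,v)$ for the minimum weight of a directed path from $u$ to $v$, and $\d(u,v)=\infty$ if there is no such path.

\begin{definition}[Approximate Distance Oracle]
An oracle has \emph{stretch} $\alpha$ if, given $u,v\in P$, it returns a value between $\d(u,v)$ and $\alpha\cdot\d(u,v)$. In particular, it returns $\infty$ exactly when $v$ is not reachable from $u$.
\end{definition}

When all radii are equal, $G$ is a unit-disk graph, and there are $(1+\epsilon)$-approximate oracles with near-linear space and constant query time \cite{GZ05,CS19}. These rely on the fact that arcs can be traversed in both directions. Peleg and Roditty \cite{PR10} asked for an efficient distance oracle when the radii differ. Most of the subsequent progress concerned reachability and hop distances \cite{KMRS20,AO22,dB23}.

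A recent paper \cite{TG26} gave a reachability oracle with truly subquadratic space and constant query time. It also gave the first oracle for the weighted distance with truly subquadratic space and sublinear query time, in the setting of polynomial aspect ratio. It left the following question open, for the weighted distance and for the hop distance: \textsl{can distances in a transmission graph be approximated within constant stretch, using truly subquadratic space and constant query time?}

\subsection{Our Results.}

We answer this question positively for the weighted distance, with stretch arbitrarily close to $1$.

Define the \emph{aspect ratio} $\Phi$ of $G$ as the length of its longest arc divided by the smallest distance $|uv|$ over distinct $u,v$ such that $u\to v$ is not an arc. We take $\Phi=2$ if this ratio is smaller or undefined. Apart from this convention, $\Phi$ is at most the ratio of the largest to the smallest distance in $P$, and also at most the ratio of the largest to the smallest radius. It thus suffices that either of these two ratios is polynomial.

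\begin{theorem}\label{thm:intro}
For every $0<\epsilon\le 1/2$, every Euclidean-weighted transmission graph on $n$ points with $\Phi=n^{\Oh(1)}$ has an oracle with stretch $1+\epsilon$, space $\Oh(\epsilon^{-7/6}n^{1.92})$, and worst-case query time $\Oh(1)$. The oracle can be constructed in polynomial time.
\end{theorem}

The precise statement is Theorem~\ref{thm:main}. Its dependence on $\Phi$ is polylogarithmic, so the space remains truly subquadratic even for $\Phi=2^{n^{1/40}}$. The improvement over earlier oracles is in the query time; we do not claim to improve their space. The hop-distance version of the question remains open.

\medskip\noindent\textbf{Other extensions.} The same bounds hold when ranges and weights are measured in any two fixed norms, for example with square ranges and $\ell_1$ weights (Section~\ref{sec:norms}).

\subsection{General overview of the methods}

Our approach resembles the coreset construction of Bandyapadhyay, Fomin, and Inamdar \cite{BFI23} for unit-disk graphs. They treat the metric as Euclidean at short range and as planar at long range. The planar structure distorts distances, so they invoke it only for paths so long that a local detour costs an $\epsilon$ fraction of the length. They then place landmarks on separators and show that vertices have few distinct tuples of rounded distances. Our proof has similar ingredients. However, their planar structure is a planar spanner, and we know of no such spanner for transmission graphs. A long arc can pass over a path of short arcs, and that path may have no way to enter the long arc.

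We first use Euclidean packing. Consider a square of side $\ell$ with $R$ points in and around it. Inside the square, whatever can be reached at all can be reached by a path of length $\Oh(\ell\sqrt R)$. For a target $v$ at distance $\Omega(\ell\sqrt R/\epsilon)$, the initial part of a path is therefore negligible, and it only matters \emph{which exits} of the square a source can reach. For each such $v$, we select $\Oh(\sqrt R)$ landmarks on the boundary of a slightly larger square to represent the exits.

Inspecting all these landmarks would take polynomial time. Instead, we order the sources of the square so that, for an average target, the rounded distance changes only about $R^{5/6}$ times along the order. Such a sequence can be stored compactly and accessed in constant time.

The order comes from planarity. At a crossing of two paths, the one with more unused range can continue along the other. With the right definition of a landmark, this implies that the sets of landmarks reached by two sources never interleave around the boundary. This does not immediately suffice, because the sources that are close to a target form a \emph{union} over many landmarks, and such unions have unbounded VC-dimension. Our main combinatorial lemma shows that $t$ unions of $k$ landmarks each nevertheless split the sources into only $\Oh(kt^3)$ classes. The linear dependence on $k$ is what yields a polynomial saving.

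\medskip\noindent\textbf{Related work.} Kaplan, Mulzer, Roditty, and Seiferth \cite{KMRS20} gave reachability oracles whose bounds depend on the ratio of the radii. An and Oh \cite{AO22} obtained $\Oh(n^{5/3})$ space and $\Oh(n^{2/3})$ query time for arbitrary radii. De Berg \cite{dB23} improved this to $\Oh(n^{3/2})$ space and $\Oh(\sqrt n)$ query time, and extended the approach to approximate hop distances. For planar digraphs, near-linear approximate oracles are due to Thorup \cite{Tho04}.

Several of our tools are borrowed. Lemma~\ref{lem:sep} is a variant of the clique-based separators used in \cite{dB23}. Orders with few crossings go back to Chazelle and Welzl \cite{CW89}, and were used for oracles in unit-disk graphs by Chang, Gao, and Le \cite{CGL24}. Non-interleaving families are known as chord separated \cite{Gal18} or $ABAB$-free \cite{AKP20}, and we rely on Galashin's theorem about them \cite{Gal18}. Theorem~\ref{thm:colors} is a combinatorial analogue of the standard count of the vertices in an arrangement of convex polyhedra in $\mathbb R^3$; see \cite{AST97}.

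\section{Distance Oracles for Transmission Graphs}\label{sec:oracle}

We work in the real RAM model with constant-time floor and $\lfloor\log_2(\cdot)\rfloor$ operations, as is usual for quadtrees, and we measure space in words. A \emph{cell} is a square $C=[a2^j,(a+1)2^j)\times[b2^j,(b+1)2^j)$ with integers $a,b,j$. We denote its side by $\ell(C)$, and the concentric closed square of side $3\ell(C)$ by $3C$. Let $R(C)=|P\cap 3C|$. The \emph{parent} of $C$ is the cell of side $2\ell(C)$ that contains it.

\begin{definition}[Breaks]
Let $U$ be a linearly ordered set and $Y\subseteq U$. A \emph{break} of $Y$ is a pair of consecutive elements of $U$ of which exactly one belongs to $Y$.
\end{definition}

The technical core of the paper is the following theorem, which we prove in Section~\ref{sec:ordering}.

\begin{theorem}[Ordering Theorem]\label{thm:ordering}
Let $C$ be a cell with $U=P\cap C\neq\emptyset$, and write $\ell=\ell(C)$ and $R=R(C)$. Let $W\subseteq P\setminus 3C$, and let $T_0,\dots,T_{L-1}$ be real numbers. In polynomial time, one can compute values $f(u,v)\in[0,\infty]$ for $u\in U$, $v\in W$, and an order of $U$, with the following properties.
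\begin{enumerate}
\item For all $u\in U$ and $v\in W$, we have $f(u,v)\le\d(u,v)\le f(u,v)+30\ell\sqrt R$.
\item The sets $Y(v,j)=\{u\in U: f(u,v)\le T_j\}$, for $v\in W$ and $0\le j<L$, have $\Oh(|W|\,L\,R^{5/6}\log(2R))$ breaks in total.
\end{enumerate}
\end{theorem}

We first show how the oracle follows from it.

\begin{theorem}\label{thm:main}
Let $G$ be a Euclidean-weighted transmission graph on $n\ge2$ points with aspect ratio $\Phi$, and let $0<\epsilon,\delta\le1/2$. Put $\Gamma=\log(n\Phi/\epsilon)$. In time polynomial in $n$, $1/\epsilon$, $1/\delta$ and $\Gamma$, one can construct an oracle with stretch $1+\epsilon$, worst-case query time $\Oh(1/\delta)$, and space
\[\Oh\big(\delta^{-1}\epsilon^{-7/6}\,n^{23/12+\delta}\,\Gamma^3\big).\]
\end{theorem}

\begin{proof}
We may assume that $G$ is not complete. Scale the points and radii so that the shortest non-arc has length $1$. Then every arc has length at most $\Phi$. If $|uv|<1$, then $\d(u,v)=|uv|$, and if $|uv|>n\Phi$, then $\d(u,v)=\infty$. These queries are answered from the coordinates. We call the remaining ordered pairs \emph{relevant}.

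\medskip\noindent\textbf{Choice of the cell.} For a cell $C$ containing a point of $P$, define
\[\lambda(C)=30\,\ell(C)\sqrt{R(C)}/\epsilon.\]
For $u\in P$ and an integer $0\le i\le\log_2(n\Phi)$, let $C(u,i)$ be the largest cell containing $u$ with $\lambda(C)\le2^i$. Its side lies between $\epsilon/(60\sqrt n)$ and $n\Phi$, so only $\Oh(\Gamma)$ different side lengths occur.

A relevant pair $(u,v)$ is \emph{assigned} to the cell $C=C(u,\lfloor\log_2|uv|\rfloor)$. If $C'$ is the parent of $C$, then
\begin{equation}\label{eq:scale}
\lambda(C)\le|uv|<2\lambda(C').
\end{equation}
The first inequality implies $v\notin3C$. Let $W_C$ be the set of all $v$ such that some pair $(u,v)$ is assigned to $C$.

\medskip\noindent\textbf{The data structure.} Let $T_j=(1+\epsilon)^j/2$ for $0\le j<L$, where $L=\Oh(\Gamma/\epsilon)$ is chosen so that $T_{L-1}\ge n\Phi$. Apply Theorem~\ref{thm:ordering} to every cell $C$ with $W_C\ne\emptyset$, taking $W=W_C$.

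For $v\in W_C$, let $a_{C,v}$ be the following array, indexed by $P\cap C$ in the computed order. The entry of $u$ is the least $j$ with $f(u,v)\le T_j$, or $\infty$ if there is none. Let $b_{C,v}$ be the number of positions where two consecutive entries differ. Each such position is a break of some $Y(v,j)$, and so
\begin{equation}\label{eq:breaks}
\sum_{v\in W_C}b_{C,v}=\Oh\big(|W_C|\,L\,R(C)^{5/6}\log n\big).
\end{equation}

We store $a_{C,v}$ in a tree of degree $B=\lceil n^\delta\rceil$. Pad the array to length $B^{\lceil1/\delta\rceil}$ by repeating its last entry. The root represents the whole array. A node whose interval is constant is a leaf and stores the value. Any other node splits its interval into $B$ equal parts. The internal nodes of one depth have disjoint intervals, each containing a change of value. Hence the tree has size $\Oh(1+b_{C,v}B/\delta)$, and an entry can be read in time $\Oh(1/\delta)$.

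The roots are stored in a static hash table \cite{FKS84} with keys $(C,v)$. Each $u$ also stores, for each $i$, the name of $C(u,i)$ and its own position in the order of that cell. These arrays take $\Oh(n\Gamma)$ space. Finally, we store the numbers $T_j$.

\medskip\noindent\textbf{Queries.} Given a relevant pair $(u,v)$, we find its cell $C$ and the position of $u$ in constant time, and read the entry $j$ from $a_{C,v}$. We return $T_j/(1-\epsilon)$, or $\infty$ if $j=\infty$.

If $\d(u,v)=\infty$, then $f(u,v)=\infty$ and the answer is correct. Otherwise, $1\le\d(u,v)\le n\Phi$. By \eqref{eq:scale}, the additive error in Theorem~\ref{thm:ordering} is $\epsilon\lambda(C)\le\epsilon|uv|\le\epsilon\,\d(u,v)$. Therefore
\[T_0\le(1-\epsilon)\,\d(u,v)\le f(u,v)\le\d(u,v)\le T_{L-1}.\]
Thus $j$ is finite and $f(u,v)\le T_j\le(1+\epsilon)f(u,v)$. The answer lies between $\d(u,v)$ and $\frac{1+\epsilon}{1-\epsilon}\d(u,v)\le(1+4\epsilon)\d(u,v)$.

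It remains to bound the space, for which we need the following claim.

\begin{claim}\label{cl:space}
For every $v\in P$, we have $\sum_{C:\,v\in W_C}R(C)^{5/6}=\Oh(\epsilon^{-1/6}n^{11/12}\,\Gamma)$.
\end{claim}
\begin{proof}
Charge each cell $C$ in the sum to its parent $C'$. A parent is charged at most four times, and $R(C)\le R(C')$. Fix a side length $\ell'$ and a power of two $x\ge1$. We count the charged parents of side $\ell'$ with $x\le R(C')<2x$.

By \eqref{eq:scale}, each of them meets the disk of radius $60\ell'\sqrt{2x}/\epsilon$ around $v$. So there are $\Oh(x/\epsilon^2)$ of them. Also, a point lies in $3C'$ for at most $16$ cells $C'$ of side $\ell'$. So there are at most $16n/x$ of them. The total charge for side length $\ell'$ is therefore
\[\Oh\Big(\sum_x x^{5/6}\min\{x/\epsilon^2,\ n/x\}\Big)=\Oh(\epsilon^{-1/6}n^{11/12}),\]
since the terms decrease geometrically on both sides of $x=\epsilon\sqrt n$. There are $\Oh(\Gamma)$ side lengths.
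\end{proof}

By \eqref{eq:breaks} and Claim~\ref{cl:space}, the trees and the hash table have total size
\[\Oh(\delta^{-1}BL\log n)\sum_{v\in P}\ \sum_{C:\,v\in W_C}R(C)^{5/6}=\Oh\big(\delta^{-1}\epsilon^{-7/6}n^{23/12+\delta}\Gamma^3\big).\]
Replacing $\epsilon$ by $\epsilon/4$ completes the proof.
\end{proof}

Theorem~\ref{thm:intro} follows with $\delta=1/400$. Here we may assume $\epsilon\ge1/n$, since otherwise the full distance table meets the bound. Then $\Gamma=\Oh(\log n)$.

\section{Proof of the Ordering Theorem}\label{sec:ordering}

Throughout this section, $C$, $U$, $\ell$, $R$ and $W$ are as in Theorem~\ref{thm:ordering}. For a square $Q$, let $G[Q]$ be the subgraph induced by $P\cap Q$. Every vertex is considered reachable from itself.

\subsection{Useful Properties}

We start with the Euclidean packing bound that makes local detours cheap.

\begin{proposition}[Short Local Paths]\label{prop:local}
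Let $Q$ be a square of side $s$ with at most $R$ points of $P$. If $p$ is reachable from $u$ in $G[Q]$, then $\d(u,p)\le8s\sqrt R$.
\end{proposition}
\begin{proof}
Let $u=p_0,p_1,\dots,p_m=p$ be a path in $G[Q]$ with the fewest arcs. Let $N(h)$ be the number of its arcs that are longer than $h$. Clearly $N(h)\le R$, and $N(h)=0$ for $h\ge\sqrt2s$.

For $0<h<\sqrt2s$, divide $Q$ into $\lceil\sqrt2s/h\rceil^2\le8s^2/h^2$ squares of diameter at most $h$. Suppose one of them contains the tails of three arcs of the path that are longer than $h$. Let $p_i$ and $p_j$ be the first and the last of these tails. Then $j\ge i+2$ and $|p_ip_j|\le h<r_{p_i}$, so the arc $p_i\to p_j$ gives a path with fewer arcs. This is a contradiction, and hence $N(h)\le16s^2/h^2$.

With $h_0=4s/\sqrt R$, the length of the path is $\int_0^\infty N(h)\,dh\le Rh_0+16s^2/h_0=8s\sqrt R$.
\end{proof}

We will also need a counting theorem about set families. Two subsets $A,A'$ of a linearly ordered set are \emph{chord separated} if there are no elements $a<b<c<d$ such that $a,c$ lie in one of $A\setminus A'$ and $A'\setminus A$, and $b,d$ lie in the other. We defer the proof of the theorem to Section~\ref{sec:colors}.

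\begin{theorem}\label{thm:colors}
Let $k,t\ge1$. Let $Z$ be a finite linearly ordered set, colored with $t$ colors so that each color has at most $k$ elements. For $A\subseteq Z$, let $\chi(A)$ be the set of colors occurring in $A$. If $\mathcal A$ is a family of pairwise chord separated subsets of $Z$, then $|\{\chi(A):A\in\mathcal A\}|\le208\,kt^3$.
\end{theorem}

\subsection{Separators and Landmarks}

An \emph{exit} of a square $Q$ is a point of $P\cap Q$ with an arc to a point outside $Q$. A \emph{clique} is a set of vertices with arcs in both directions between every two of them.

\begin{lemma}\label{lem:sep}
There is a closed square $Q$ with $C\subseteq Q\subseteq3C$ whose exits can be partitioned into $\Oh(\sqrt R)$ cliques.
\end{lemma}
\begin{proof}
Let $m=\lceil\sqrt R\rceil$ and $h=\ell/m$. For $0\le i\le m$, let $Q_i$ be the closed square of side $\ell+2ih$ concentric with $C$. The $m$ rings $Q_i\setminus Q_{i-1}$ are disjoint and lie in $3C$. So one of them contains at most $R/m\le\sqrt R$ points. Let $Q=Q_i$ for this ring, and make each exit in the ring a clique of its own.

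Every other exit $p$ has distance at least $h$ and at most $3\ell/2$ from the boundary $\partial Q$. Moreover, $r_p$ is at least this distance. Consider the exits whose distance lies in $[2^jh,2^{j+1}h)$, where $j\ge0$ and $2^jh\le3\ell/2$. They lie in four rectangles of size at most $3\ell\times2^jh$. These rectangles can be covered by $\Oh(m/2^j)$ squares of side $2^{j-1}h$. Such a square has diameter less than $2^jh$, so the exits under consideration that lie in it form a clique. Summing over $j$ gives $\Oh(m)$ cliques.
\end{proof}

Fix this square $Q$ and its cliques $K_1,\dots,K_k$, where $k=\Oh(\sqrt R)$. If there are no exits, then $f=\infty$ and any order prove the theorem. So assume $k\ge1$.

Reaching a position on $\partial Q$ does not mean that one can use an arc passing over that position. A landmark therefore records both a position and the range that is still needed there.

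\begin{definition}[Landmark]
A \emph{landmark} is a pair $\sigma=(z,\rho)$ with $z\in\partial Q$ and $\rho\ge0$. A source $u\in U$ \emph{captures} $\sigma$ if some vertex $p$, reachable from $u$ in $G[Q]$, satisfies $|pz|+\rho\le r_p$.
\end{definition}

The next lemma is the only place where the topology of the plane is used.

\begin{lemma}\label{lem:cross}
Let $Z$ be a finite list of landmarks, possibly with repetitions. Order it by position along $\partial Q$, clockwise from a corner, breaking ties arbitrarily. Let $A_u\subseteq Z$ be the set of landmarks captured by $u$. Then $A_u$ and $A_w$ are chord separated for all $u,w\in U$.
\end{lemma}
\begin{proof}
Suppose that $a<b<c<d$, with $a,c\in A_u\setminus A_w$ and $b,d\in A_w\setminus A_u$. When a source captures $(z,\rho)$, there is a path $p_0,\dots,p_m$ from that source in $G[Q]$ with $|p_mz|+\rho\le r_{p_m}$. We call the polygonal curve $p_0p_1\cdots p_mz$ a \emph{witness}. It lies in $Q$, as $Q$ is convex.

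The witnesses of $u$ for $a$ and $c$ together connect the positions of $a$ and $c$. Likewise, the witnesses of $w$ connect the positions of $b$ and $d$. These two pairs of positions either share a point or alternate along $\partial Q$. Hence a witness $\gamma$ of $u$ and a witness $\gamma'$ of $w$ have a common point $y$.

Let $y$ lie on the segment of $\gamma$ that starts at the vertex $p$, and on the segment $p'x$ of $\gamma'$ that starts at the vertex $p'$. By symmetry, we may assume $r_p-|py|\ge r_{p'}-|p'y|$. Then
\[r_p-|px|\ \ge\ r_p-|py|-|yx|\ \ge\ r_{p'}-|p'y|-|yx|\ =\ r_{p'}-|p'x|.\]
Let $\sigma'=(z',\rho')\in\{b,d\}$ be the landmark witnessed by $\gamma'$. There are two cases.

\textbf{Case 1.} The segment $p'x$ is the last one of $\gamma'$. Then $x=z'$ and the right-hand side is at least $\rho'$. So $u$ captures $\sigma'$ through $p$.

\textbf{Case 2.} The segment $p'x$ is an arc of $G[Q]$. Then the right-hand side is nonnegative, so $p=x$ or $p\to x$ is an arc. Thus $u$ reaches $x$ in $G[Q]$, and it captures $\sigma'$ by following the rest of $\gamma'$.

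Both cases contradict $\sigma'\notin A_u$.
\end{proof}

\subsection{Construction of the Estimates and Error Analysis}

Fix $v\in W$, and note that $v\notin Q$. For each clique $K_i$, choose an arc $p_i\to q_i$ with $p_i\in K_i$ and $q_i\notin Q$ that minimizes $|p_iq_i|+\d(q_i,v)$. Let $z_i$ be the last point of the segment $p_iq_i$ that lies in $Q$. Define the landmark $\sigma_i=(z_i,|z_iq_i|)$, and give it the \emph{value} $|p_iq_i|+\d(q_i,v)$, which may be infinite.

Let $\L(v)$ be the list of these $k$ landmarks. For $u\in U$, let $f(u,v)$ be the smallest value of a landmark of $\L(v)$ captured by $u$, or $\infty$ if $u$ captures none.

\begin{lemma}\label{lem:error}
For all $u\in U$ and $v\in W$, we have $f(u,v)\le\d(u,v)\le f(u,v)+30\ell\sqrt R$.
\end{lemma}
\begin{proof}
For the first inequality, assume that $\d(u,v)$ is finite. Let $p\to q$ be the first arc that leaves $Q$ on a shortest path from $u$ to $v$. Then $p$ is an exit, say $p\in K_i$. The source $u$ reaches $p$ in $G[Q]$, and hence also $p_i$, because $K_i$ is a clique. Since $|p_iz_i|+|z_iq_i|=|p_iq_i|\le r_{p_i}$, it captures $\sigma_i$. By the choice of $p_i\to q_i$, the value of $\sigma_i$ is at most $|pq|+\d(q,v)\le\d(u,v)$.

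For the second inequality, assume that $f(u,v)$ is finite. Let it be the value of $\sigma_i$, and let $u$ capture $\sigma_i$ through the vertex $p$. Then $|pq_i|\le|pz_i|+|z_iq_i|\le r_p$, so $p\to q_i$ is an arc. The square $Q$ has side at most $3\ell$ and contains at most $R$ points. By Proposition~\ref{prop:local},
\begin{align*}
\d(u,v)&\le\d(u,p)+|pq_i|+\d(q_i,v)\\
&\le24\ell\sqrt R+|pp_i|+|p_iq_i|+\d(q_i,v)\\
&\le24\ell\sqrt R+3\sqrt2\,\ell+f(u,v)\ \le\ f(u,v)+30\ell\sqrt R.\qedhere
\end{align*}
\end{proof}

\subsection{Construction of the Order}

Let $\Y$ be the list of all $|W|L$ sets $Y(v,j)$; we may assume that it is nonempty. A set \emph{separates} two sources if it contains exactly one of them. Let $H(u,w)$ be the fraction of the sets in $\Y$ that separate $u$ and $w$. This function satisfies the triangle inequality.

\begin{claim}\label{cl:classes}
Any $t\ge1$ sets from $\Y$, with repetitions allowed, split $U$ into at most $208\,kt^3$ classes according to membership.
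\end{claim}
\begin{proof}
A source belongs to $Y(v,j)$ exactly when it captures a landmark of $\L(v)$ with value at most $T_j$. For each of the $t$ sets, take separate copies of these at most $k$ landmarks and give them a color of their own. Let $Z$ be the list of all copies, ordered as in Lemma~\ref{lem:cross}. The class of $u$ is determined by $\chi(A_u)$. The claim now follows from Lemma~\ref{lem:cross} and Theorem~\ref{thm:colors}.
\end{proof}

\begin{claim}\label{cl:close}
Among any $M\ge2$ sources, there are two with $H(u,w)=\Oh((k/M)^{1/3}\log M)$.
\end{claim}
\begin{proof}
Let $t=\lfloor(M/(209k))^{1/3}\rfloor$. If $t=0$, the claim holds because $H\le1$. Otherwise, we show that some pair has $H(u,w)\le(2\ln M)/t$, which suffices.

Suppose not, and sample $t$ sets from $\Y$ uniformly and independently. A fixed pair is separated by none of them with probability less than $e^{-2\ln M}=M^{-2}$. So some sample separates all pairs of the $M$ sources. Claim~\ref{cl:classes} then gives $M\le208\,kt^3<M$, a contradiction.
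\end{proof}

\paragraph{Putting Everything Together.} Starting from $U$, repeatedly take the pair given by Claim~\ref{cl:close}, join it by an edge, and remove one of its two sources. Since $|U|\le R$, this produces a spanning tree of $U$ whose weight under $H$ is
\[\sum_{M=2}^{|U|}\Oh\big((k/M)^{1/3}\log M\big)=\Oh\big(k^{1/3}R^{2/3}\log(2R)\big)=\Oh\big(R^{5/6}\log(2R)\big).\]
The algorithm computes a minimum spanning tree under $H$ and lists $U$ in preorder. By the triangle inequality, the sum of $H$ over consecutive sources is at most twice the weight of the tree. The total number of breaks is exactly $|W|L$ times this sum. This proves the second part of Theorem~\ref{thm:ordering}, and Lemma~\ref{lem:error} proves the first. After computing all distances in $G$, every step is deterministic and takes polynomial time. \qed

\section{Transmission Graphs with Other Norms}\label{sec:norms}

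Fix two norms $\|\cdot\|_{\mathrm r}$ and $\|\cdot\|_{\mathrm w}$ on the plane. Let $p\to q$ be an arc when $\|p-q\|_{\mathrm r}\le r_p$, and let its weight be $\|p-q\|_{\mathrm w}$. We still define $\Phi$ by Euclidean lengths.

\begin{theorem}
Theorem~\ref{thm:main} holds for these graphs, with constants depending on the two norms.
\end{theorem}
\begin{proof}
Define landmarks and capturing with $\|\cdot\|_{\mathrm r}$, and values with $\|\cdot\|_{\mathrm w}$. The proof of Lemma~\ref{lem:cross} uses only the triangle inequality and the additivity of length along a segment, so it is unchanged. Both norms are within a constant factor of the Euclidean norm. Hence Proposition~\ref{prop:local} and Lemma~\ref{lem:sep} hold with grids that are finer by a constant factor. Lemma~\ref{lem:error} then holds with another constant in place of $30$. In Section~\ref{sec:oracle}, we adjust $\lambda(C)$, $T_0$ and $T_{L-1}$ by constant factors, and return $\|u-v\|_{\mathrm w}$ when $|uv|<1$.
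\end{proof}

\section{Color Patterns of Chord Separated Families}\label{sec:colors}

In this section we prove Theorem~\ref{thm:colors}.

\medskip\noindent\textbf{Preliminaries.} Let $s_d(N)=\sum_{i=0}^d\binom Ni$. By the Sauer--Shelah lemma, a family $\F\subseteq2^Z$ of VC-dimension at most $d$ has at most $s_d(|Z|)$ members. We call such a family \emph{$d$-maximum} if equality holds. We call a family \emph{connected} if any two members are joined by a sequence of members in which each step adds or removes one element. For $I\subseteq Z$, define
\[\F^I=\{A\subseteq Z\setminus I:\ A\cup I'\in\F\text{ for all }I'\subseteq I\}.\]

We use the following theorem of Galashin.

\begin{proposition}[\cite{Gal18}]\label{prop:galashin}
Every inclusion-maximal family of pairwise chord separated subsets of an $N$-element linearly ordered set has exactly $s_3(N)$ members.
\end{proposition}

The next facts are standard (see \cite{GW94}); we include the short proof.

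\begin{proposition}\label{prop:maximum}
Let $\F$ be $d$-maximum on $Z$, and let $I\subseteq Z$ with $|I|\le d$. Then $\F^I$ is $(d-|I|)$-maximum on $Z\setminus I$ and is connected.
\end{proposition}
\begin{proof}
For $x\in Z$, let $\F-x=\{A\setminus\{x\}:A\in\F\}$, and write $\F^x$ for $\F^{\{x\}}$. Suppose $d\ge1$. The VC-dimensions of these two families are at most $d$ and $d-1$. We have $|\F|=|\F-x|+|\F^x|$ and $s_d(N)=s_d(N-1)+s_{d-1}(N-1)$. The Sauer--Shelah lemma thus forces $\F-x$ to be $d$-maximum and $\F^x$ to be $(d-1)$-maximum. Iterating gives the first assertion. For $d=0$, the family $\F-x$ is trivially $0$-maximum.

We show by induction on $|Z|$ that every $d$-maximum family is connected. This is clear if $d=0$ or $Z=\emptyset$. Otherwise fix $x\in Z$, so that $\F-x$ is connected. For $y\neq x$, we have $\F^y-x\subseteq(\F-x)^y$. Both families are $(d-1)$-maximum on $Z\setminus\{x,y\}$, so they are equal. Hence every step in $\F-x$ is the image of a step in $\F$. Two distinct members of $\F$ with the same image differ only in $x$. It follows that $\F$ is connected.
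\end{proof}

Now we are ready to prove Theorem~\ref{thm:colors}.

\begin{proof}[Proof of Theorem~\ref{thm:colors}]
Extend $\mathcal A$ to an inclusion-maximal family $\F$ of pairwise chord separated sets. No four elements $a<b<c<d$ are shattered by $\F$, since the traces $\{a,c\}$ and $\{b,d\}$ cannot both occur. By Proposition~\ref{prop:galashin}, $\F$ is $3$-maximum.

Let $I\subseteq Z$ with $|I|\le3$. We call $I$ \emph{exposed} if some $A\in\F^I$ satisfies $\chi(A)\cap\chi(I)=\emptyset$. We call $I$ \emph{rigid} if $\chi$ is constant on the nonempty family $\F^I$, and then we denote this constant by $\chi_I$.

\begin{claim}\label{cl:vertex}
For every $A_0\in\F$, there are an exposed rigid set $I$ and a subset $I'\subseteq I$ such that $\chi(A_0)=\chi_I\cup\chi(I')$.
\end{claim}
\begin{proof}
Consider the triples $(I,I',A)$ with $I'\subseteq I\subseteq Z$, $|I|\le3$ and $A\in\F^I$ that satisfy
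\[\chi(A)\cap\chi(I)=\emptyset\qquad\text{and}\qquad\chi(A_0)=\chi(A)\cup\chi(I').\]
One such triple is $(\emptyset,\emptyset,A_0)$. Choose one with $|I|$ as large as possible. Then $I$ is exposed, and it suffices to show that it is rigid.

Suppose it is not. Then $\F^I$ has at least two members, so $|I|\le2$ by Proposition~\ref{prop:maximum}. As $\F^I$ is connected, we can walk from $A$ to a member with a different color set. At the first step that changes the color set, we find $B,B'\in\F^I$ that differ in a single element $x$, with $\chi(B)=\chi(A)\neq\chi(B')$.

Let $D=B\cap B'$. Then $\{B,B'\}=\{D,D\cup\{x\}\}$, so $D\in\F^{I\cup\{x\}}$. Since $\chi(B)\neq\chi(B')$, the color of $x$ does not occur in $D$. Since $\chi(D)\subseteq\chi(A)$, no color of $I$ occurs in $D$ either. Let $I''=I'\cup\{x\}$ if $x\in B$, and $I''=I'$ otherwise. Then
\[\chi(D)\cup\chi(I'')=\chi(B)\cup\chi(I')=\chi(A_0).\]
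Thus $(I\cup\{x\},I'',D)$ is a triple as above, contradicting the choice of $I$.
\end{proof}

\begin{claim}\label{cl:exposed}
There are at most $26\,kt^3$ exposed sets.
\end{claim}
\begin{proof}
Fix a set $J$ of at most three colors. Let $Z_J$ be the set of the at most $3k$ elements with these colors. Define a graph on $Z_J$ in which $ab$ is an edge if $F\cap Z_J=\{a,b\}$ for some $F\in\F$. By chord separation, no two edges have four distinct alternating endpoints. Placing $Z_J$ in order on a circle therefore shows that the graph is outerplanar.

An outerplanar graph can be dismantled by repeatedly deleting a vertex of degree at most two. So this graph has at most $2|Z_J|$ edges and at most $|Z_J|$ triangles. Counting also the empty set and single vertices, it has at most $1+4|Z_J|\le13k$ cliques of size at most three.

Now let $I$ be exposed with $\chi(I)=J$, and let $A\in\F^I$ be disjoint from $Z_J$. For distinct $a,b\in I$, the set $A\cup\{a,b\}$ belongs to $\F$ and meets $Z_J$ in exactly $\{a,b\}$. Hence $I$ is one of these cliques. There are $s_3(t)\le2t^3$ choices of $J$.
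\end{proof}

By Claim~\ref{cl:vertex}, every color set $\chi(A_0)$ is determined by an exposed rigid set and one of its at most eight subsets. By Claim~\ref{cl:exposed}, there are at most $208\,kt^3$ such choices.
\end{proof}

\section{Conclusion and Open Questions}

We gave a $(1+\epsilon)$-approximate oracle for the weighted distance in transmission graphs that has truly subquadratic space and constant query time. The construction shows that a combination of Euclidean and planar arguments, also seen in \cite{BFI23}, remains useful in a directed setting, where crossings can be resolved in only one direction.

The most immediate open question concerns the hop distance. There, a path inside a small square can be as long as the rest of the route, so our error analysis does not apply. For the weighted distance, we do not expect the exponent $23/12$ to be optimal, and it would be interesting to know whether near-linear space is possible with polylogarithmic query time. It is also natural to ask for subquadratic preprocessing time, and for a space bound that does not depend on the aspect ratio.

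\end{document}
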